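\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator*{\wlim}{w-lim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title[The weak fixed point property under direct sums]{On the permanence of the weak fixed point
property under direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that for every monotone norm on $\mathbb{R}^2$ there are Banach spaces $X$ and $Y$
with the weak fixed point property for nonexpansive mappings whose direct sum with respect to this
norm fails that property. Both spaces can be taken arbitrarily close to $L_1$. On the other hand,
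if the norm is strictly monotone, $X$ has the weak fixed point property, and $Y$ has the
Radon--Nikod\'ym property or satisfies $M(Y)>1$, then $X\oplus Y$ has the weak fixed point property.
\end{abstract}

\maketitle

\section{Introduction}

A self-mapping $T$ of a subset $C$ of a Banach space $X$ is called nonexpansive if
\[
\|Tx-Ty\|\le\|x-y\|
\]
for all $x,y\in C$. The space $X$ has the weak fixed point property (WFPP) if such a mapping has a
fixed point whenever $C$ is nonempty, convex and weakly compact. All spaces in this paper are real.

In 1965, W. A. Kirk \cite{Ki} derived WFPP from weak normal structure. This condition says that
every weakly compact convex set $C$ with more than one point contains a point $x$ with
$\sup_{y\in C}\|x-y\|<\diam C$. In 1981, D. Alspach \cite{Al} discovered that $L_1[0,1]$ fails
WFPP. The property was then established for $c_0$ by B. Maurey \cite{Ma}, for spaces with a
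$1$-unconditional basis by P.-K. Lin \cite{Li1}, and for spaces with $M(X)>1$ by
T. Dom\'{\i}nguez Benavides \cite{Do}.

The picture changed in 2026, when a preprint of OpenAI \cite{OA} showed that all reflexive spaces
have WFPP. An extension to spaces with the Radon--Nikod\'ym property (RNP) is presented in a note of
R. Tanaka \cite{Ta}, which we quote from \cite[Section 6]{Ba}. C. S. Barroso \cite{Ba} proved WFPP
for all spaces isomorphic to subspaces of $c_0$.

The study of direct sums goes back to the theorem of Belluce, Kirk and Steiner \cite{BKS} on normal
structure and to the work of T. Landes \cite{La1,La2}. S. Prus and A. Wi\'snicki \cite{PW} proved
that $X\oplus Y$ with a strictly monotone norm has WFPP if $X$ has WFPP and the weak Banach--Saks
property, and $Y$ has property asymptotic (P). Wi\'snicki \cite{W1} removed the Banach--Saks
assumption, and also treated spaces $Y$ which are uniformly convex in every direction. In \cite{W2}
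he dealt with the case $M(X)>1$, $M(Y)>1$. M. Szczepanik \cite{Sz} obtained WFPP of the sum when $X$
has WFPP, $M(Y)>1$ and the norm on $\mathbb{R}^2$ is uniformly convex. Each of these results imposes
a geometric condition on a summand. The statement one would like to have is that WFPP of both
summands is enough. To our knowledge, this has not been decided for any norm on $\mathbb{R}^2$.

Section 3 contains two theorems. Theorem \ref{Th1} enlarges the class of admissible second summands.
If $X$ has WFPP and the norm is strictly monotone, then $Y$ may be any space with RNP, in particular
any reflexive space, or any space with $M(Y)>1$. For strictly convex norms, weak normal structure of
$Y$ is also sufficient. Theorem \ref{Th2}, our main result, shows that the desired statement is
false for every monotone norm: WFPP is not preserved by any such direct sum, including the
$\ell_p$-sums for $1\le p\le\infty$. Thus the geometric assumptions on $Y$ in \cite{PW,W1,Sz} and in
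Theorem \ref{Th1} cannot be replaced by WFPP. The proofs do not rely on the results of
\cite{Ba,OA,Ta}. The ideas borrowed from earlier work are identified in remarks after the theorems.

\section{Preliminaries}

Suppose that a Banach space fails WFPP. Zorn's lemma then provides a nonexpansive mapping $T$
without fixed points and a set $K$ which is minimal among nonempty weakly compact convex
$T$-invariant sets. We call $K$ a minimal invariant set. It is separable, since it is the smallest
closed convex invariant set containing any given one of its points. It contains an approximate fixed
point sequence, that is, a sequence $(x_n)$ with $\|Tx_n-x_n\|\to0$. The next lemma is due to
K. Goebel \cite{Go} and L. Karlovitz \cite{Ka}.

\begin{lemma}\label{GK}
If $(x_n)$ is an approximate fixed point sequence in a minimal invariant set $K$, then
$\lim_n\|x_n-x\|=\diam K$ for every $x\in K$.
\end{lemma}

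The convergence is automatically uniform on norm compact subsets of $K$. After passing to a
subsequence, translating and scaling, we can always assume that $\diam K=1$ and that the sequence
converges weakly to $0\in K$.

A point of $K$ will be called inner if it has the form $\sum_i s_ix_i$, where $s_i>0$,
$\sum_i s_i=1$ and $(x_i)$ is dense in $K$. Inner points are dense in $K$.

\begin{lemma}\label{inner}
Let $\varphi$ be a norm continuous convex function on $K$.
\begin{enumerate}
\item[(i)] If $\varphi\le0$ and $\varphi$ vanishes at an inner point, then $\varphi=0$.
\item[(ii)] If $\varphi$ is affine, then it is weakly continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the inner point equals $s_ix_i+(1-s_i)z_i$ with $z_i\in K$, so $\varphi(x_i)=0$ for all $i$.
In (ii), the sublevel and superlevel sets of $\varphi$ are closed and convex.
\end{proof}

We fix a free ultrafilter $\mathcal U$ on $\mathbb{N}$. Every sequence in a weakly compact set has a
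weak limit along $\mathcal U$, denoted by $\wlim$. Recall that the relatively weakly compact subsets
of $L_1$ over a probability space are the bounded uniformly integrable ones.

It remains to list the conditions on the second summand. If $Y$ has RNP, then by a theorem of
R. Phelps \cite{Ph} every nonempty bounded closed convex subset of $Y$ is the closed convex hull of
its strongly exposed points. The space $Y$ has property asymptotic (P) if
\[
\liminf_n\|y_n\|<\lim_n\sup_{k,l\ge n}\|y_k-y_l\|
\]
for every weakly null sequence for which the right-hand side is positive. For $a\ge0$, let
\[
R(a,Y)=\sup\liminf_n\|y+y_n\|,
\]
where $\|y\|\le a$ and $(y_n)$ runs over the weakly null sequences in the unit ball with
$\lim_{n\ne m}\|y_n-y_m\|\le1$. The coefficient of \cite{Do} is $M(Y)=\sup_{a\ge0}(1+a)/R(a,Y)$.
Thus $M(Y)>1$ means that $R(a,Y)<1+a$ for some $a>0$. All these conditions pass to closed subspaces.

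\section{Results}

A norm $Z$ on $\mathbb{R}^2$ is monotone if $Z(s,t)\le Z(s_1,t_1)$ whenever $0\le s\le s_1$ and
$0\le t\le t_1$. It is strictly monotone if this inequality is strict unless $(s,t)=(s_1,t_1)$.
Rescaling the summands, we assume that $Z(1,0)=Z(0,1)=1$. We write $X\oplus_ZY$ for $X\times Y$ with
the norm $\|z\|=Z(\|z'\|,\|z''\|)$, where $z=(z',z'')$. The projection of a set $K$ to $Y$ is denoted
by $K''$.

Until the end of the proof of Theorem \ref{Th1}, $Z$ is strictly monotone. By compactness, there is
a function $\omega$ with $\lim_{\eta\to0}\omega(\eta)=0$ such that
\begin{equation}\label{mod}
Z(s_1,t_1)\le Z(s,t)+\eta\quad\Longrightarrow\quad t_1\le t+\omega(\eta)
\end{equation}
for $0\le s\le s_1\le2$ and $0\le t\le t_1\le2$. Hence, for $u,v$ in the unit ball of $X\oplus_ZY$,
\begin{equation}\label{geo}
\|u\|+\|v\|\le\|u+v\|+\eta\quad\Longrightarrow\quad\|u''\|+\|v''\|\le\|u''+v''\|+\omega(\eta).
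\end{equation}

Let $K\subset X\oplus_ZY$ be a minimal invariant set for $T$ with $\diam K=1$, and let $(y_n)$ be an
approximate fixed point sequence converging weakly to $0\in K$. We may assume that $Y$ is separable
and that
\[
\tau(y)=\lim_n\|y_n''-y\|
\]
exists for all $y\in Y$. Put $\alpha=\tau(0)$.

\begin{lemma}\label{support}
There is $\ell\in Y^*$ with $\|\ell\|\le1$ such that $\tau(y)\ge\alpha+\ell(y)$ for all $y\in Y$,
with equality on $K''$. If $Z$ is strictly convex, then $\tau=\alpha$ on $K''$.
\end{lemma}

\begin{proof}
For $x\in K$ let $\sigma(x)=\lim_{n\to\mathcal U}\|y_n'-x'\|$. By Lemma \ref{GK},
$Z(\sigma(x),\tau(x''))=1$ on $K$. Both arguments are convex functions of $x$, so strict
monotonicity forces them to be affine. If $Z$ is strictly convex, they are constant. Let $\ell$ be
a subgradient of $\tau$ at $x''$, where $x$ is an inner point of $K$. By Lemma \ref{inner}, the
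corresponding affine minorant agrees with $\tau$ on $K''$, and in particular at $0$.
\end{proof}

Let $\mathcal G$ be the set of nonexpansive mappings $H:K\to K$ with $\|Hy_n-y_n\|\to0$. It is
convex, contains the identity, and contains $T\circ H$ together with $H$. Hence
$\{H(0):H\in\mathcal G\}$ is convex and $T$-invariant, and so it is dense in $K$. Perturbing $(y_n)$
by a norm null sequence changes neither $\tau$ nor $\mathcal G$. We can therefore assume that
$y_n=H_n(0)$ with $H_n\in\mathcal G$.

A pair consisting of $\Phi:K\times K\to K$ and $\lambda\in(0,1]$ will be called admissible if there
is a sequence $\varepsilon_n\to0$ such that, for all $u,v,b\in K$ and all $n$,
\begin{align*}
\|\Phi(u,b)-\Phi(v,b)\|&\le\lambda\|u-v\|,\\
\|\Phi(u,b)-y_n\|&\le1-\lambda+\lambda\|u-y_n\|+\varepsilon_n.
\end{align*}
To such a pair we attach the vector
\[
\Delta=\lambda^{-1}\wlim_n\bigl(\Phi(0,y_n)-\Phi(y_n,y_n)\bigr),
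\]
which has norm at most $1$. Let $D\subset Y$ be the set of all the vectors $\Delta''$. For
$H\in\mathcal G$, the pair $\Phi(u,b)=H(u)$, $\lambda=1$ is admissible and gives $\Delta=H(0)$. Thus
$K''\subset\overline D$.

\begin{lemma}\label{split}
{\rm(i)} For all $d\in D$ and $\eta>0$ there is a convex combination $\sum s_id_i$ of elements of
$D$ such that
\[
\Bigl\|d-\sum s_id_i\Bigr\|\le\eta\quad\text{and}\quad\|d\|+\ell(d)\le\sum s_i\|d_i-d\|+4\eta.
\]
{\rm(ii)} If $\alpha=0$, then $K''=\{0\}$.
\end{lemma}

\begin{proof}
Let $d=\Delta''$ come from $(\Phi,\lambda)$ and put $\eta_i=2^{-i}\lambda\eta$. We choose
$n_1<n_2<\dots$ by induction. Given $n_1,\dots,n_{i-1}$, let $C_{i-1}\subset K$ consist of the points
\[
A_{i-1}(s_1,\dots,s_{i-1})=\wlim_n\Phi\Bigl(\sum_{j<i}s_jy_{n_j}+\Bigl(1-\sum_{j<i}s_j\Bigr)y_n,\ y_n\Bigr),
\]
where $s_j\ge0$ and $\sum_{j<i}s_j\le1$. They depend on the $s_j$ in a Lipschitz way, so $C_{i-1}$ is
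norm compact. Take $\gamma_i>0$ with $\omega(2\gamma_i)\le\eta_i$. Choose $n_i$ so large that
$\varepsilon_{n_i}\le\gamma_i$, $\|y_{n_i}-z\|\ge1-\gamma_i$ for $z\in C_{i-1}$, and
\[
\bigl|\|y_{n_i}''-y\|-\tau(y)\bigr|\le\eta_i\qquad\text{for }y\in C_{i-1}''+[0,1]d.
\]

By Mazur's theorem, some convex combination $\sum_{i\le M}s_iy_{n_i}$ has norm at most $\eta$. Write
$A_i=A_i(s_1,\dots,s_i)$. Then $\|A_M-A_0-\lambda\Delta\|\le\lambda\eta$. If $s_i=0$, then
$A_i=A_{i-1}$, and we disregard the index $i$. Otherwise the mapping
\[
\Phi_i(u,b)=\Phi\Bigl(\sum_{j<i}s_jy_{n_j}+s_iH_{n_i}(u)+\sum_{j>i}s_jb,\ b\Bigr)
\]
and the number $\lambda s_i$ form an admissible pair, because $\diam K=1$ and
$H_{n_i}\in\mathcal G$. Its vector $\Delta_i$ satisfies $A_i-A_{i-1}=\lambda s_i\Delta_i$. With
$d_i=\Delta_i''$ we obtain $\|d-\sum s_id_i\|\le\eta$.

Admissibility of $(\Phi,\lambda)$ and weak lower semicontinuity of the norm give
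$\|y_{n_i}-A_i\|\le1-\lambda s_i+\gamma_i$. Also $\|A_i-A_{i-1}\|\le\lambda s_i$ and
$\|y_{n_i}-A_{i-1}\|\ge1-\gamma_i$. By (\ref{geo}),
\begin{equation}\label{step}
\lambda s_i\|d_i\|+\|y_{n_i}''-A_i''\|\le\|y_{n_i}''-A_{i-1}''\|+\eta_i.
\end{equation}
By Lemma \ref{support}, the right-hand side is at most $\alpha+\ell(A_{i-1}'')+2\eta_i$. Comparing
$A_i''$ with $A_{i-1}''+\lambda s_id$, we also get
\[
\|y_{n_i}''-A_i''\|\ge\alpha+\ell(A_{i-1}'')+\lambda s_i\ell(d)-\lambda s_i\|d_i-d\|-\eta_i.
\]
Hence $s_i(\|d_i\|+\ell(d))\le s_i\|d_i-d\|+3\cdot2^{-i}\eta$. Summation over $i$ yields (i).

If $\alpha=0$, take $\Phi(u,b)=H(u)$ with $H\in\mathcal G$, and require in addition that
$\|y_{n_i}''\|\le\eta_i$. Then $A_0=0$, and (\ref{step}) gives $\|A_i''\|\le\|A_{i-1}''\|+3\eta_i$.
Thus $\|H(0)''\|\le4\eta$. The points $H(0)$ are dense in $K$, so (ii) follows.
\end{proof}

\begin{theorem}\label{Th1}
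Let $X$ have WFPP and let $Z$ be strictly monotone. Then $X\oplus_ZY$ has WFPP in each of the
following cases:
\begin{enumerate}
\item[(a)] $Y$ has RNP;
\item[(b)] $M(Y)>1$;
\item[(c)] $Y$ has property asymptotic (P);
\item[(d)] $Y$ has weak normal structure and $Z$ is strictly convex.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose not, and take $K$ and $(y_n)$ as above. It suffices to show that $K''=\{0\}$, since then $K$
is a subset of $X$ and $T$ has a fixed point. By Lemma \ref{split}(ii), it also suffices to show that
$\alpha=0$.

(a) Let $e$ be a point of $\overline{\conv}\,D$ which is strongly exposed by $f\in Y^*$. Apply Lemma
\ref{split}(i) with $\eta\to0$ to elements $d\in D$ such that $f(d)\to f(e)$. Then $d\to e$ and
$\sum s_if(d_i)\to f(e)$. Since $D$ is bounded and $e$ is strongly exposed,
$\sum s_i\|d_i-e\|\to0$. Therefore $\|e\|+\ell(e)\le0$. By convexity and the theorem of Phelps,
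$\|y\|+\ell(y)\le0$ on $\overline{\conv}\,D\supset K''$. Thus $\|y_n''\|\le-\ell(y_n'')\to0$, and
$\alpha=0$.

(b) Suppose that $K''\ne\{0\}$, and fix $a>0$ with $R(a,Y)<1+a$. There is $c>0$ such that
$\|z''\|\ge c$ whenever $z\in K$ and $\|Tz-z\|\le c$. Otherwise some weakly convergent approximate
fixed point sequence would have norm null $Y$-coordinates, and we could apply Lemma
\ref{split}(ii) to it after a translation.

For $0<s<1$ define $J:K\to K$ by $Jx=sx+(1-s)TJx$. This mapping is nonexpansive,
$\|TJx-Jx\|\le s$ and $\|Jx-x\|\le s^{-1}\|Tx-x\|$. In particular, $J\in\mathcal G$. Given $\eta>0$,
Lemma \ref{GK} allows us to take $s$ so small that $\|z\|\ge1-\eta$ and $\|z''\|\ge c$ for all
$z\in J(K)$. For $t\in[0,1]$ put $z_n=J(ty_n)$, $w=\wlim_nz_n$ and, with limits along $\mathcal U$,
\[
\rho_1=\lim_n\lim_m\|z_n'-z_m'\|,\qquad\rho_2=\lim_n\lim_m\|z_n''-z_m''\|.
\]
Then $Z(\rho_1,\rho_2)\le t$ and $\|w\|\le\lim_n\|z_n-y_n\|\le1-t$. Moreover,
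$\lim_n\|z_n'-w'\|\le\rho_1$ and $\lim_n\|z_n''-w''\|\le\rho_2$. Since
$Z(\|w'\|+\rho_1,\|w''\|+\rho_2)\le1\le\lim_n\|z_n\|+\eta$, (\ref{mod}) gives
\[
\|w''\|+\rho_2\le\lim_n\|z_n''\|+\omega(\eta).
\]
Both $w$ and $\rho_2$ are continuous in $t$, with $\rho_2=0$ for $t=0$ and $w=0$ for $t=1$. So we can
choose $t$ with $\|w''\|=a\rho_2$. Then $c\le(1+a)\rho_2$. Passing to a subsequence which realizes
the above limits, we see that $\lim_n\|z_n''\|\le R(a,Y)\rho_2$. Hence
$(1+a-R(a,Y))c/(1+a)\le\omega(\eta)$, which is false for small $\eta$.

(c) By Lemma \ref{support}, $\tau(y_m'')\to\alpha$. A subsequence therefore satisfies
$\lim_{n\ne m}\|y_n''-y_m''\|=\alpha=\lim_n\|y_n''\|$, and so $\alpha=0$.

(d) Here $\tau=\alpha$ on $K''$. Suppose that $\alpha>0$. Put $u_1=y_1''$ and
\[
u_k=\Bigl(1-\frac1k\Bigr)y_{n_k}''+\frac1k\cdot\frac{u_1+\dots+u_{k-1}}{k-1},
\]
where $n_k\ge k$ is so large that $\|y_{n_k}''-u_j\|\le\alpha(1+k^{-2})$ for $j<k$. By induction,
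$\|u_k-u_j\|\le\alpha$ for all $j,k$. Also $\|u_k-y\|\to\alpha$ for every $y\in K''$. Thus every
point of $\overline{\conv}\{u_k\}$ is diametral, contrary to weak normal structure.
\end{proof}

\begin{remark}
Case (c) and Lemma \ref{split}(ii) are due to Wi\'snicki \cite{W1}. They are included because they
cost only a few lines here. The successive replacement of terms by a late approximate fixed point,
and the compact sets $C_i$ of weak limits, come from \cite{OA}. We use the density of
$\{H(0):H\in\mathcal G\}$ in place of the anchor constructed there. For $X=\{0\}$, case (a) is the
RNP theorem of \cite{Ta}. The argument in (b) adapts that of \cite{Do}, and the one in (d) follows
the treatment of limit-constant sequences in \cite{La1}.
\end{remark}

\begin{corollary}
Let $X$ have WFPP and let $Y$ be reflexive or isomorphic to a separable dual space. Then
$X\oplus_ZY$ has WFPP for every strictly monotone norm $Z$.
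\end{corollary}

We now turn to the counterexample. We shall define norms $G_k$ on $L_1$ for which a variant of
Alspach's mapping is nonexpansive, and slightly smaller norms $Q_k$. One summand will use $Q_k$ for
even $k$, and the other for odd $k$. In the direct sum, each $Q_k$ is compensated by $G_k$, which
occurs in the other summand with a much larger weight. In a single summand there is no compensation,
and the norms $Q_k$ force a nonexpansive mapping to be weakly continuous on a minimal invariant set.

Let $\Omega=[0,1]^{\mathbb{N}}$ with the product Lebesgue measure $\Prob$ and coordinates
$\xi_1,\xi_2,\dots$, and let $L_1=L_1(\Omega)$. Let $\mathcal F_n$ be the $\sigma$-algebra generated
by $\xi_n,\xi_{n+1},\dots$, and let $E_n$ be the corresponding conditional expectation. Then $E_1$ is
the identity, $E_nE_l=E_{\max\{n,l\}}$, and
\begin{equation}\label{tail}
\lim_n\Bigl\|E_nf-\int f\Bigr\|_1=0\qquad(f\in L_1).
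\end{equation}
Fix a sequence $(\zeta_i)$ in the unit ball of $L_\infty$ which separates the points of $L_1$, and put
\[
|f|_*=\Bigl(\sum_{i\ge1}4^{-i}\Bigl(\int\zeta_if\Bigr)^2\Bigr)^{1/2}\le\|f\|_1.
\]
This is a Hilbertian norm. It induces the weak topology on every weakly compact subset of $L_1$.

Let $0<\varepsilon\le1/2$ and $c=1/16$. Take a sequence $t_n$ increasing strictly from
$t_1=1-\varepsilon$ to $1$. Define $\delta_n>0$ by $(1+\delta_n)^2=t_{n+1}/t_n$, and put
$\kappa_{j,n}=t_n(1+\delta_n)^{1-2^{-j}}$ for $j\ge0$. Then $\delta_n\to0$, the numbers
$\kappa_{j,n}$ increase strictly with $j$, and
\[
t_n=\kappa_{0,n}\le\kappa_{j,n},\qquad\kappa_{j,n}(1+\delta_n)\le t_{n+1}.
\]
Let $\mathcal B_{0,n}=\{\emptyset\}$. For $j\ge1$, let $\mathcal B_{j,n}$ consist of $\emptyset$ and
all $B\in\mathcal F_n$ with $\Prob(B)\ge4^{-j}$. For $j\ge0$ and $B\in\mathcal B_{j,n}$ put
\[
G_{j,n,B}(f)=\kappa_{j,n}\Bigl(\int_{\Omega\setminus B}|E_nf|+c\int_B|f|+\delta_n|E_nf|_*\Bigr).
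\]
For $k\ge1$, define $Q_{k,n,B}(f)$ by the formula for $G_{k,n,B}(f)$ with $\int_B|f|$ replaced by
\[
\max\Bigl\{\int_B|E_{\min\{k,n\}}f|,\ |\one_Bf|_*\Bigr\},
\]
which is at most $\int_B|f|$. Let $G_j$ and $Q_k$ be the suprema of these seminorms over all $n$ and
$B$. It is convenient to write
\[
\Lambda_{j,n}(f)=\sup_{B\in\mathcal B_{j,n}}\Bigl(\int_{\Omega\setminus B}|E_nf|+c\int_B|f|\Bigr).
\]This quantity increases with $j$, decreases with $n$, and lies between
$\Lambda_{0,n}(f)=\|E_nf\|_1$ and $\|f\|_1$. We have
\begin{equation}\label{coord}
t_n\Lambda_{j,n}(f)\le\sup_{B}G_{j,n,B}(f)\le t_{n+1}\Lambda_{j,n}(f).
\end{equation}
In particular,
\[
(1-\varepsilon)\|f\|_1\le G_0(f)\le G_1(f)\le\dots\le\|f\|_1 .
\]

Consider the weakly compact convex set $C=\{f\in L_1:0\le f\le1,\ \int f=1/2\}$. Put
$\pi_i=2\cdot3^{-i}$, so that $\sum_{i\ge n}\pi_i=3^{1-n}$, and define
\[
Af=\sum_{i\ge1}\pi_iE_if,\qquad Sf=\sum_{i\ge1}\pi_i\one_{\{\xi_i<E_{i+1}f\}}.
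\]
Both mappings take $C$ into $C$.

\begin{lemma}\label{maps}
Let $j\ge0$ and $i,k\ge1$. Then
\begin{enumerate}
\item[(i)] $G_j(E_if)\le G_j(f)$ for $f\in L_1$;
\item[(ii)] $\max\{G_0(f),G_k(E_kf)\}\le Q_k(f)\le G_k(f)$ for $f\in L_1$;
\item[(iii)] $G_j(Sf-Sg)\le G_j(f-g)$ for $f,g\in C$;
\item[(iv)] $SA$ has no fixed point in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n<i$, then (\ref{coord}) gives $G_{j,n,B}(E_if)\le t_i\|E_if\|_1\le G_0(f)$. If $n\ge i$, then
$B\in\mathcal F_i$, and so $G_{j,n,B}(E_if)\le G_{j,n,B}(f)$. This proves (i). The same distinction
proves (ii), because $Q_{k,n,\emptyset}\ge G_{0,n,\emptyset}$ and
$G_{k,n,B}(E_kf)\le Q_{k,n,B}(f)$ for $n\ge k$.

For (iii), let $u=E_{i+1}(f-g)$ and $v=\one_{\{\xi_i<E_{i+1}f\}}-\one_{\{\xi_i<E_{i+1}g\}}$.
Integration in $\xi_i$ gives $E_{i+1}v=u$ and $E_{i+1}|v|=|u|$. Hence $G_{j,n,B}(v)=G_{j,n,B}(u)$ for
$n>i$. For $n\le i$ we have $G_{j,n,B}(v)\le t_{i+1}\|u\|_1\le G_0(u)$. Thus
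$G_j(v)\le G_j(u)\le G_j(f-g)$, and we sum with the weights $\pi_i$.

For (iv), suppose that $f=Sg$ with $g=Af$. Put $f_n=E_nf-1/2$, $g_n=E_ng-1/2$ and
$h_i=\one_{\{\xi_i<E_{i+1}g\}}-1/2$. Then $E_nh_i=g_n$ for $i<n$ and $E_nh_i=h_i$ for $i\ge n$, so
\[
\sum_{i\ge n}\pi_ih_i=f_n-g_n+3^{1-n}g_n.
\]
Since $|h_i|=1/2$, the left-hand side has $L_1$-norm at least $(\pi_n-3^{-n})/2=3^{-n}/2$. Since
$g_n=\sum_i\pi_if_{\max\{i,n\}}$ and $\|f_i\|_1$ decreases, the right-hand side has norm at most
$(2\cdot3^{-n}+3^{1-n})\|f_n\|_1$. Hence $\|f_n\|_1\ge1/10$ for all $n$, contrary to (\ref{tail}).
\end{proof}

Let $W_k=10^{-k^2}$ and $w_k=\varepsilon3^{-k}W_k$. For $i\in\{0,1\}$ and $k\ge1$ put
\[
\Gamma_k^i=\begin{cases}w_k(Q_k-G_0)&\text{if }k\equiv i\pmod2,\\
W_k(G_k-G_0)&\text{otherwise,}\end{cases}
\]
and define
\begin{align*}
p_i&=G_0+\sum_{k\ge1}W_{k+1}(G_k-G_0)+\sum_{k\ge1}\Gamma_k^i,\\
p_i^\infty&=G_0+\sum_{k\ge1}W_{k+1}(G_k-G_0)+\sup_{k\ge1}\Gamma_k^i.
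\end{align*}
The function $p_i$ is a convex combination of the norms $G_j$ and $Q_k$, and $p_i^\infty$ is a
supremum of such combinations. Thus both are norms, and
\[
(1-\varepsilon)\|\cdot\|_1\le G_0\le p_i^\infty\le p_i\le\|\cdot\|_1 .
\]

Fix $i\in\{0,1\}$ and let $p$ be $p_i$ or $p_i^\infty$. Our aim is to prove that $(L_1,p)$ has WFPP.
Besides $G_0\le p\le p_i$, we shall use two facts. First, $p-\frac12G_0$ and $p-W_{j+1}G_j$,
$j\ge1$, are seminorms. Second,
\begin{equation}\label{lower}
p\ge(1-w_k)G_0+w_kQ_k\qquad\text{for }k\equiv i\pmod2.
\end{equation}

Suppose that $K\subset(L_1,p)$ is a minimal invariant set for some fixed point free nonexpansive
mapping $T$. Assume that $\diam K=1$ and that $(b_m)$ is an approximate fixed point sequence
converging weakly to $0\in K$. From now on, limits in $m$, $l$ and $m_j$ are taken along
$\mathcal U$. For $x\in K$ put
\[
\tau_j(x)=\lim_mG_j(b_m-x),\qquad\lambda_j(x)=\lim_{n\to\infty}\lim_m\Lambda_{j,n}(b_m-x).
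\]

\begin{lemma}\label{types}
Each $\tau_j$ is affine and weakly continuous on $K$, and $\tau_j=\lambda_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{GK}, $\lim_mp(b_m-x)=1$ on $K$. This function is the sum of a positive multiple of
$\tau_j$ and another convex function. Hence $\tau_j$ is affine, and it is weakly continuous by Lemma
\ref{inner}.

By (\ref{coord}), $\tau_j\ge\lambda_j$. If the inequality is strict somewhere, then by continuity it
is strict at an inner point $x$. Choose $N$ with $\lim_m\Lambda_{j,N}(b_m-x)<\tau_j(x)$. Since
$G_{j,n,B}\le\Lambda_{j,N}$ for $n\ge N$, there is $n<N$ such that the convex function
\[
\varphi(y)=\kappa_{j,n}\bigl(\lim_m\Lambda_{j,n}(b_m-y)+\delta_n|E_ny|_*\bigr)\le\tau_j(y)
\]
agrees with $\tau_j$ at $x$. By Lemma \ref{inner}, $\varphi=\tau_j$ on $K$. Consequently
$|E_ny|_*$ is affine on $K$, and by strict convexity $E_n(K)$ lies in a line through $0$. Thus
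$\|E_nb_m\|_1\to0$ and $\tau_j(0)=\varphi(0)\le c\lim_m\|b_m\|_1$. This is impossible, because
$\tau_j(0)\ge\frac12\lim_m\|b_m\|_1>0$.
\end{proof}

The next lemma shows that, up to a fixed factor, the functions $b_m$ take only two values.

\begin{lemma}\label{two}
There are $\theta\in(0,1)$, $h\in L_1$, integers $n_m$ with $\lim_mn_m=\infty$, and
$\mathcal F_{n_m}$-measurable indicator functions $\beta_m$ such that
\begin{enumerate}
\item[(i)] $\beta_m\to\theta$ weak$^*$ along $\mathcal U$, and $\lim_m\|b_m-(\beta_m-\theta)h\|_1=0$;
\item[(ii)] $2\theta(1-\theta)\int h=1$ and $\|h\|_1\le2\int h$;
\item[(iii)] $\tau_j(0)=1$ for all $j$, and $(2\theta-1)\int y=0$ for all $y\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\tau_0(0)=\lim_n\lim_m\|E_nb_m\|_1$. Then $0<a\le1$ and $\lim_m\|b_m\|_1\le2a$. Let $n_m$ be
the largest $n\le m$ with $\|E_nb_m\|_1\ge a-1/n$. Then $\lim_mn_m=\infty$ and
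$\lim_m\|E_{n_m}b_m\|_1=a$. Let $\beta_m$ be the indicator of $\{E_{n_m}b_m\ge0\}$ and let
$\theta=\lim_m\int\beta_m$. By (\ref{tail}), $\beta_m\to\theta$ weak$^*$. Since $\int b_m\to0$,
\[
\lim_m\int\beta_mb_m=\frac a2=-\lim_m\int(1-\beta_m)b_m.
\]
Uniform integrability gives $0<\theta<1$. Define $h$ by $\wlim_m\beta_mb_m=\theta(1-\theta)h$, so
that $2\theta(1-\theta)\int h=a$. Put $u_m=b_m-(\beta_m-\theta)h$ and
$\vartheta=\min\{\theta,1-\theta\}$.

Let $B_{l,m}=\{\beta_l=\beta_m\}$. For each $n$, this set lies in $\mathcal F_n$ for
$\mathcal U$-almost all $l$ and $m$. Also
$\lim_l\lim_m\Prob(B_{l,m})=\theta^2+(1-\theta)^2\ge1/2$. Expanding the products, we find that
\begin{gather*}
\lim_l\lim_m\int(\beta_l-\beta_m)(b_l-b_m)=a,\\
\wlim_m\one_{B_{l,m}}(b_l-b_m)=\bigl(\theta\beta_l+(1-\theta)(1-\beta_l)\bigr)u_l.
\end{gather*}
Hence, for every $n$,
\begin{align}
\lim_l\lim_m\int_{\Omega\setminus B_{l,m}}|E_n(b_l-b_m)|&\ge a,\label{off}\\
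\lim_l\lim_m\int_{B_{l,m}}|E_n(b_l-b_m)|&\ge\vartheta\lim_l\|E_nu_l\|_1.\label{on}
\end{align}
By Lemma \ref{types},
\begin{equation}\label{double}
\lim_l\lim_mG_j(b_l-b_m)=\lim_l\tau_j(b_l)=\tau_j(0).
\end{equation}
For $j=0$ these relations give $t_n(a+\vartheta\lim_l\|E_nu_l\|_1)\le a$. Together with (\ref{tail}),
this shows that
\[
\lim_{n\to\infty}\lim_l\Bigl\|E_nb_l-(\beta_l-\theta)\int h\Bigr\|_1=0.
\]
Note that $|\beta_l-\theta|\int h\ge a/2$ everywhere. So, in the limit,
$\int_B|E_nb_l|\ge a/8$ uniformly over the sets with $\Prob(B)\ge1/4$, whereas
$c\lim_l\|b_l\|_1\le a/8$. Hence $\tau_1(0)=\lambda_1(0)=a$.

Now use (\ref{double}) with $j=1$, testing with $B_{l,m}\in\mathcal B_{1,n}$. By (\ref{off}), and by
(\ref{on}) for $E_1$, we get $t_n(a+c\vartheta\lim_l\|u_l\|_1)\le a$ for all $n$. This proves (i). It
follows that $2\theta(1-\theta)\|h\|_1=\lim_m\|b_m\|_1\le2a$, that is, $\|h\|_1\le2\int h$.

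Finally, let $y\in K$ with $\|y\|_1\le a/4$, and put $f_m=(\beta_m-\theta)h-y$. Up to errors which
vanish in $L_1$ under $\lim_n\lim_m$, we have
\[
E_nf_m=(\beta_m-\theta)\int h-\int y,\qquad E_n|f_m|\le\frac52|\beta_m-\theta|\int h.
\]
The first function has the sign of $2\beta_m-1$, and its modulus is at least
$\frac12|\beta_m-\theta|\int h$. Since
$\|E_nf\|_1\le\Lambda_{j,n}(f)\le\int\max\{|E_nf|,cE_n|f|\}$, we obtain
\[
\tau_j(y)=\lambda_j(y)=a-(2\theta-1)\int y\qquad\text{for all }j.
\]
The series defining $p_i$ converge uniformly on bounded sets, and $Q_k\le G_k$. So the same value is
taken by $\lim_mp(b_m-y)$, which equals $1$. Taking $y=0$ gives $a=1$. As $K$ is convex and contains
$0$, the identity $(2\theta-1)\int y=0$ extends from small $y$ to all of $K$.
\end{proof}

Fix $k\ge1$ with $k\equiv i\pmod2$. The numbers $\mu_r=\theta^{r+1}+(1-\theta)^{r+1}$ decrease to $0$
from $\mu_0=1$, and $\mu_{r+1}\ge\mu_r/2$. We can therefore fix $r\ge1$ such that $\mu=\mu_r$
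satisfies
\[
4^{-k}<\mu\le2\cdot4^{-k}.
\]
Write $\Lim$ for the iterated limit $\lim_{m_0}\cdots\lim_{m_r}$. For $0\le j\le r$ abbreviate
$b^j=b_{m_j}$, $\beta^j=\beta_{m_j}$ and $\sigma^j=2\beta^j-1$. Put
\begin{gather*}
g=b^0-\frac1r\sum_{j=1}^rb^j,\qquad\chi=\beta^0-\frac1r\sum_{j=1}^r\beta^j,\\
B^*=\{\beta^0=\dots=\beta^r\},\qquad\psi=\sigma^0\one_{\Omega\setminus B^*}.
\end{gather*}
Then $\Lim\one_{B^*}=\mu$ in the weak$^*$ sense, $\Lim\|g-\chi h\|_1=0$, and $|\chi|\ge1/r$ outside
$B^*$. Since $|\chi|=\sigma^0\chi$, we have $\Lim\int|\chi|=2\theta(1-\theta)$. By (\ref{double}) and
convexity, $\Lim G_j(g)\le1$ for all $j$.

The choice of $\mu$ makes $B^*$ large enough to be used in $Q_k$, but too small to be used in
$G_1,\dots,G_{k-1}$. The next lemma exploits this.

\begin{lemma}\label{germ}
Let $v\in L_1$ with $\int v=0$, and let $V=\max\{|v|_*,\|E_kv\|_1\}$. Then, as $s\to0^+$,
\[
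\Lim p(g+sv)\le1+s\bigl(cw_k\mu V+3W_{k+1}\|v\|_1\bigr)+o(s).
\]
\end{lemma}

\begin{proof}
In the convex combination $p_i\ge p$, replace $Q_j$ by the larger norm $G_j$ for every $j\ne k$. Then
$Q_k$ has weight $w_k$, and the norms $G_j$ with $j\ge k$ have total weight at most $3W_{k+1}$. The
latter satisfy $\Lim G_j(g+sv)\le1+s\|v\|_1$. So it is enough to prove that
\begin{align*}
\Lim G_j(g+sv)&\le1+o(s)\qquad(0\le j<k),\\
\Lim Q_k(g+sv)&\le1+sc\mu V+o(s).
\end{align*}
Let $F$ be one of these norms, let $j\le k$ be its index, and let $F_{n,B}\le G_{j,n,B}$ be the
seminorms defining it. Fix $0<\eta<\min\{4^{-k},1/(4r)\}$. By (\ref{tail}), we can choose $N\ge k$
such that $\|E_Nv\|_1\le\eta$, $\delta_n\le\eta^2$ for $n\ge N$,
\[
\Bigl\|E_Nh-\int h\Bigr\|_1\le\eta^2,\qquad\Bigl\|E_N|h|-\int|h|\Bigr\|_1\le\eta^2,
\]
and
\[
\max\Bigl\{\int_B|E_kv|,\ |\one_Bv|_*\Bigr\}\le\Prob(B)V+\eta\qquad(B\in\mathcal F_N).
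\]
For the last condition, apply (\ref{tail}) to $|E_kv|$ and to each product of $v$ with a member of
$(\zeta_i)$. We divide the pairs $(n,B)$ into three classes.

If $n<N$, then $F_{n,B}(g)\le(\kappa_{j,n}/\kappa_{j+1,n})G_{j+1}(g)$. Hence $\Lim\sup F_{n,B}(g)<1$,
the supremum being taken over this class.

If $n\ge N$ and $\Prob(B)>\mu+\eta$, then $B\in\mathcal F_N$ and
\[
F_{n,B}(g)\le\int_{\Omega\setminus B}|E_Ng|+c\int_B|g|+\eta^2\|g\|_1.
\]
Replace $g$ by $\chi h$ in the two integrals. The function $\chi$ is $\mathcal F_N$-measurable for
$\mathcal U$-almost all indices, and $\Lim\|g\|_1\le2$. So, up to an error which vanishes under
$\Lim$ uniformly in $B$, the right-hand side is at most
\[
\int h\cdot\int|\chi|-\Bigl(\int h-c\|h\|_1\Bigr)\int_B|\chi|+4\eta^2.
\]
Here $\int h-c\|h\|_1\ge\frac78\int h\ge1$ and $\int_B|\chi|\ge(\Prob(B)-\Prob(B^*))/r$. Thus, over
this class, $\Lim\sup F_{n,B}(g)\le1-\eta/r+4\eta^2<1$.

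Since $F_{n,B}(sv)\le s\|v\|_1$, the first two classes contribute at most $1$ to $\Lim F(g+sv)$ when
$s$ is small. In the remaining class, $n\ge N$ and $\Prob(B)\le\mu+\eta<4^{1-k}$. We use
$F_{n,B}(g+sv)\le G_j(g)+sF_{n,B}(v)$. If $j<k$, then necessarily $B=\emptyset$, and
$F_{n,B}(v)\le\eta$. If $F=Q_k$, then $F_{n,B}(v)\le\eta+c((\mu+\eta)V+\eta)$. As $\eta$ is
arbitrary, the estimates follow.
\end{proof}

\begin{lemma}\label{wfpp}
The space $(L_1,p)$ has WFPP.
\end{lemma}

\begin{proof}
We derive a contradiction from the existence of $K$. Fix $0<t<1$, and for $x\in K$ put
\[
z_j(x)=(1-t)x+\frac tr\bigl(b^1+\dots+b^j+(r-j)b^0\bigr),\qquad0\le j\le r.
\]
We first show that
\begin{equation}\label{exact}
\Lim\int\psi\,\bigl(Tz_0(x)-Tz_r(x)\bigr)\ge t.
\end{equation}
Two observations will be used. If $\phi$ is a function of $\beta^0,\dots,\beta^r$ with $|\phi|\le1$,
and $f$ is any bounded family in $L_1$, then
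\begin{equation}\label{test}
\Lim\int\phi f\le\Lim G_0(f)\le\Lim p(f).
\end{equation}
Indeed, for each $n$ the function $\phi$ is $\mathcal F_n$-measurable for $\mathcal U$-almost all
indices. Next, if a family $y\in K$ does not depend on $m_j$, then $\Lim\int\sigma^jy=0$. To see
this, take the weak limits in $m_r,\dots,m_{j+1}$, which stay in $K$, and then use
$\sigma^j\to2\theta-1$ and Lemma \ref{two}(iii).

Write $z_j=z_j(x)$ and $D_j=Tz_{j-1}-Tz_j$, so that $p(D_j)\le t/r$. We have
$\Lim\int\sigma^jb^j=1$ and $\Lim p(Tb^j-b^j)=0$. Moreover, $p(b^0-z_0)\le1-t$, and
$p(b^j-z_j)\le1-t/r$ for $j\ge1$. By (\ref{test}),
\[
\Lim\int\sigma^0Tz_0\ge t,\qquad\Lim\int\sigma^jTz_j\ge\frac tr\quad(j\ge1).
\]
The point $z_r$ does not depend on $m_0$, so $\Lim\int\sigma^0\sum_jD_j\ge t$. This forces
$\Lim\int\sigma^0D_j=t/r$ for each $j$. The point $z_{j-1}$ does not depend on $m_j$, so
$\Lim\int(-\sigma^j)D_j\ge t/r$. Thus $\psi_j=(\sigma^0-\sigma^j)/2$ satisfies
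$\Lim\int\psi_jD_j\ge t/r$. Now $\psi=\psi_j$ wherever $\psi_j\ne0$, and hence
$|2\psi_j-\psi|\le1$. Applying (\ref{test}) to $2\psi_j-\psi$ gives $\Lim\int\psi D_j\ge t/r$.
Summation over $j$ proves (\ref{exact}).

For $j=0$ and $j=r$ define
\[
I_j(x)=\Lim\int\psi\,Tz_j(x),\qquad\Psi_j(x)=\Lim\one_{B^*}Tz_j(x),
\]
where the second limit is weak. Consider the norm $\nu(f)=(1-w_k)|\int f|+cw_k|f|_*$. Let $x,y\in K$
and $f=Tz_0(x)-Tz_r(y)$. We estimate $G_0(f)$ from below by (\ref{test}) with
$\phi=\psi\pm\one_{B^*}$. We estimate $Q_k(f)$ from below by choosing $B=B^*$ and letting
$n\to\infty$, which is allowed because $\mu>4^{-k}$. By (\ref{lower}) and the nonexpansiveness of $T$,
\begin{equation}\label{main}
I_0(x)-I_r(y)+\nu\bigl(\Psi_0(x)-\Psi_r(y)\bigr)\le\Lim p\bigl(tg+(1-t)(x-y)\bigr).
\end{equation}
For $x=y$ the right-hand side is at most $t$. In view of (\ref{exact}), this shows that $I_0-I_r=t$
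and $\Psi_0=\Psi_r$. Adding (\ref{main}) to the same inequality with $x$ and $y$ interchanged, we get
\begin{equation}\label{sym}
\nu\bigl(\Psi_0(x)-\Psi_0(y)\bigr)\le\frac12\sum_\pm\Lim p\bigl(tg\pm(1-t)(x-y)\bigr)-t.
\end{equation}

Suppose now that $v=x-y$ has integral $0$. Divide the segment from $x$ to $y$ into $L$ equal parts,
apply (\ref{sym}) and Lemma \ref{germ} to each part, add the inequalities, and let $L\to\infty$. The
result is
\[
\nu\bigl(\Psi_0(x)-\Psi_0(y)\bigr)\le cw_k\mu V+3W_{k+1}\|v\|_1.
\]
Since $\|\Psi_0(x)-\mu Tx\|_1\le2t$, and likewise for $y$, we may let $t\to0$. After division by
$\mu$,
\begin{multline*}
(1-w_k)\Bigl|\int(Tx-Ty)\Bigr|+cw_k|Tx-Ty|_*\\
\le cw_k\max\{|v|_*,\|E_kv\|_1\}+3\cdot4^kW_{k+1}\|v\|_1.
\end{multline*}
This holds for all $k\equiv i\pmod2$. As $k\to\infty$, we have $w_k\to0$, $4^kW_{k+1}/w_k\to0$ and
$\|E_kv\|_1\to0$. Therefore
\begin{equation}\label{final}
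\int x=\int y\quad\Longrightarrow\quad\int Tx=\int Ty\ \text{ and }\ |Tx-Ty|_*\le|x-y|_*.
\end{equation}

The continuous function $\int(Tx-x)$ changes sign on a segment joining points at which the integral
is smallest and largest on $K$. So it vanishes at some $x_0\in K$. By (\ref{final}), the set
$\{x\in K:\int x=\int x_0\}$ is $T$-invariant, and by minimality it equals $K$. Then (\ref{final})
shows that $T$ is continuous for $|\cdot|_*$, a norm in which $K$ is compact. Schauder's theorem
gives a fixed point of $T$, which is the desired contradiction.
\end{proof}

\begin{theorem}\label{Th2}
Let $Z$ be any monotone norm on $\mathbb{R}^2$. There are Banach spaces $X$ and $Y$ with WFPP such
that $X\oplus_ZY$ fails WFPP. For every sufficiently small $\varepsilon>0$, both spaces can be taken
to be $L_1$ with a norm between $(1-\varepsilon)\|\cdot\|_1$ and $\|\cdot\|_1$.
\end{theorem}

\begin{proof}
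Suppose first that $Z(s,t)=\max\{s,t\}$ for $s,t\ge0$. Let $X=(L_1,p_0^\infty)$ and
$Y=(L_1,p_1^\infty)$. These spaces have WFPP by Lemma \ref{wfpp}. Since $Q_k\le G_k$ and
$w_k\le W_k$, the norm of a vector $(f,f)$ is the value at $f$ of
\[
G_0+\sum_kW_{k+1}(G_k-G_0)+\sup_kW_k(G_k-G_0).
\]
This is a supremum of convex combinations of the norms $G_j$. By Lemma \ref{maps}, the mapping
$(f,f)\mapsto(SAf,SAf)$ is nonexpansive and fixed point free on $\{(f,f):f\in C\}$.

Now let $Z$ be any other monotone norm. If $Z$ is differentiable at a point of the open positive
quadrant and one partial derivative vanishes there, then Euler's identity and monotonicity give
$Z(s,t)=\max\{s,t\}$ at that point. Points of differentiability are dense. Hence there is one, say
$(a,b)$ with $a,b>0$, at which both partial derivatives are positive. By homogeneity and upper
semicontinuity of the subdifferential, the following holds for all small $\varepsilon$. If $s,t>0$
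and $1-\varepsilon\le s/t\le(1-\varepsilon)^{-1}$, then every subgradient $(z_0,z_1)$ of
$(s,t)\mapsto Z(as,bt)$ at $(s,t)$ satisfies
\begin{equation}\label{grad}
0<\varepsilon z_0\le z_1,\qquad0<\varepsilon z_1\le z_0.
\end{equation}
Take such an $\varepsilon$, and let $X=(L_1,p_0)$ and $Y=(L_1,p_1)$. Again both spaces have WFPP.

Let $\bar p_i\ge p_i$ be obtained from $p_i$ by replacing every $Q_k$ with $G_k$. It is a convex
combination of the norms $G_j$. For $f,g\in C$ and $u=f-g$, Lemma \ref{maps}(iii) gives
\begin{equation}\label{bar}
p_i(SAf-SAg)\le\bar p_i(Au).
\end{equation}
Put $e_k=G_k(u)-G_k(E_ku)\ge0$. By Lemma \ref{maps}(i) and (ii), $G_0(Au)\le G_0(u)$ and
\[
G_k(Au)\le G_k(u)-3^{1-k}e_k,\qquad G_k(Au)\le Q_k(u)+e_k.
\]
Let $\Sigma_i$ be the sum of $3^{1-k}W_ke_k$ over $k\equiv i\pmod2$. Since
$w_k\le\varepsilon3^{1-k}W_k$,
\[
\bar p_i(Au)-p_i(u)\le\varepsilon\Sigma_i-\Sigma_{1-i}\qquad(i=0,1).
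\]
If $Au\ne0$, then (\ref{grad}) applies to a subgradient at $(\bar p_0(Au),\bar p_1(Au))$. Hence
\begin{multline*}
Z\bigl(a\bar p_0(Au),b\bar p_1(Au)\bigr)-Z\bigl(ap_0(u),bp_1(u)\bigr)\\
\le z_0(\varepsilon\Sigma_0-\Sigma_1)+z_1(\varepsilon\Sigma_1-\Sigma_0)\le0.
\end{multline*}
If $Au=0$, the left-hand side is trivially nonpositive. Together with (\ref{bar}), this shows that
$(af,bf)\mapsto(aSAf,bSAf)$ is nonexpansive on the weakly compact convex set
$\{(af,bf):f\in C\}\subset X\oplus_ZY$. By Lemma \ref{maps}(iv), it has no fixed point.
\end{proof}

\begin{remark}
The mappings $f\mapsto\one_{\{\xi_i<f\}}$ are modelled on Alspach's example \cite{Al}. Combining a
sequence of mappings with decreasing weights is a device of R. Bruck \cite{Br}. The increasing
coefficients attached to the tails $E_nf$ recall Lin's renorming of $\ell_1$ \cite{Li2}, and Lemma
\ref{two} is in the spirit of Maurey's analysis of minimal invariant sets in $L_1$ \cite{Ma}.
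\end{remark}

Theorem \ref{Th2} settles the permanence problem when nothing beyond WFPP is assumed about the
summands. Theorem \ref{Th1} does not characterize the spaces $Y$ which can be added to every space
with WFPP. In particular, we do not know whether weak normal structure of $Y$ suffices for the
$\ell_1$-sum. Nor do we know whether $X\oplus_\infty\mathbb{R}$ has WFPP whenever $X$ does, which is
the case of the maximum norm in a question of M. A. Khamsi \cite{Kh} (see \cite{W1}).

\end{document}
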